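\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Hi}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Structurally stable singularities are not dense\\ in integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge2$ we construct a non-empty open set of real-analytic integrable Hamiltonian systems with $n$ degrees of freedom, each of which has a structurally unstable singular point and a structurally unstable compact singular fiber. For $n=2$ we obtain an open set of integrable systems on $S^2\times S^2$ containing no structurally stable system. In this case the singular fiber is a Lagrangian sphere of equilibria, and it survives all small integrable perturbations, including $C^\infty$ ones. The Liouville foliation induces a web on an open part of the sphere, and the cross-ratios of the web are topological invariants. Every system in the open set has integrable deformations that change these invariants and are symplectically trivial outside the sphere. Thus, on an open set of systems, the action variables do not determine even the topology of the Liouville foliation.

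\medskip\noindent\textit{Keywords}: integrable Hamiltonian systems, structural stability, degenerate singularities, topological moduli, action variables, polynomial integrals, webs.
\end{abstract}

\section{Introduction and summary of the results}

This work concerns the singularities of a typical integrable system. An \emph{integrable system} $(M^{2n},\omega,\F)$ consists of a symplectic manifold and a map $\F\colon M\to\R^n$ whose components Poisson commute and are independent almost everywhere. The connected components of the level sets of $\F$ are the \emph{fibers} of its \emph{Liouville foliation}. All systems are real-analytic unless stated otherwise.

\begin{definition}\label{def:stab}
Two systems are \emph{equivalent} on open sets $U$ and $\tilde U$ if some homeomorphism $U\to\tilde U$ takes the fibers of $\F|_U$ onto those of $\tilde\F|_{\tilde U}$. Equivalence of germs at points is defined accordingly.

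A system is \emph{structurally stable} at a compact set $\mathcal C$ if the following holds for every real-analytic family $(\omega_t,\F_t)$, $t\in(\R^N,0)$, of integrable systems near $\mathcal C$ with $(\omega_0,\F_0)=(\omega,\F)$: for all small $t$, the systems $\F$ and $\F_t$ are equivalent on some neighborhoods of $\mathcal C$.
\end{definition}

This is a germ version, for parametric perturbations, of the notion used in \cite{Ku22,KO}. We do not require the homeomorphism to preserve $\mathcal C$ or to be close to the identity. Taking for $\mathcal C$ a point, a fiber or a closed manifold $M$ gives \emph{local}, \emph{semi-global} or \emph{global} stability.

Many singularities are known to be structurally stable. Among them are non-degenerate singular points, non-degenerate fibers satisfying a connectedness condition \cite{KO}, and parabolic orbits with resonances \cite{Ka,Ku22}; see \cite{Gi} for infinitesimal stability. Symplectic classification has concentrated on such singularities. It is known for parabolic orbits and cuspidal tori \cite{BGK}, and Kudryavtseva \cite{Ku25} extended it to the universal unfoldings of all $A_n$ singularities. For these singular orbits the action variables are complete symplectic invariants. This agrees with a general principle formulated in \cite{BMMT}, where it is asked under which assumptions the principle is true, and whether the actions determine the topology of a singularity.

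To know how much such classifications cover, one has to know whether \emph{every integrable system can be approximated by systems whose singularities are structurally stable}. For $n=1$ this follows from Morse theory. For $n=2$, Kalashnikov \cite{Ka} described the typical rank-one singularities in the presence of a circle action. For proper smooth maps without the commutation relations, topological stability is dense by the Thom--Mather theorem \cite{GWPL}. For general dynamical systems it is not, by Smale's theorem \cite{Sm}. In the integrable case one has to control all nearby solutions of the nonlinear equations $\{F_i,F_j\}=0$, including those that are not joined to the given one by a path.

We show that the answer is negative for every $n\ge2$. The main result is Theorem~\ref{thm:main}. It gives a non-empty $C^k$-open set of systems, each with a structurally unstable singular point and singular fiber. For $n=2$ it gives a $C^k$-open set of systems on $S^2\times S^2$, none of which is globally stable. Each of the latter systems has arbitrarily small perturbations with the same action variables and a topologically different foliation (Corollary~\ref{cor:actions}). So the principle of \cite{BMMT} fails near every system of an open set.

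The singularity we use is the zero section of a geodesic flow with an integral of high odd degree. The proof has three parts.
\begin{enumerate}
\item[i)] The caustics of the Liouville tori form a web on the zero section, and its cross-ratios are topological invariants (Section~\ref{sec:modulus}).
\item[ii)] Every system with such a singularity has integrable deformations that change the cross-ratios (Section~\ref{sec:def}).
\item[iii)] For a suitable metric on $S^2$, no small integrable perturbation destroys the singularity (Section~\ref{sec:pers}). Roughly speaking, a perturbation destroying it would give, after rescaling, lower-order terms compatible with the integral. Metrics admitting such terms depend on fewer arbitrary functions than those produced in ii).
\end{enumerate}

Several ideas come from earlier work. Topological moduli of maps with blowing-up go back to Thom \cite{Th} and Nakai \cite{Na}, and topological rigidity of webs is due to Dufour (see \cite{DJ}). The deformation in ii) is a Lax equation of the kind used for dispersionless hierarchies \cite{TT}, and it is related to the construction of Zoll metrics by LeBrun and Mason \cite{LM}. The critical values $\beta_i$ used below are the Riemann invariants of Bialy and Mironov \cite{BM}. Kiyohara \cite{Ki} constructed smooth perturbations of the round sphere with integrals of high degree, and Matveev \cite{Ma} excluded integrals of lower degree for such metrics. Jet counting was applied to polynomial integrals in \cite{KM}.

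Our deformations use analyticity. We do not decide whether structural stability is dense among $C^\infty$ systems, although the persistence in iii) is proved for $C^\infty$ perturbations.

\section{Singularities of geodesic type}\label{sec:type}

Throughout, $d\ge3$ is odd and $\{p_i,q_j\}=\delta_{ij}$. We write $\F=(H,K,I)$, where $I=(I_1,\dots,I_{n-2})$ is absent if $n=2$.

\begin{definition}
Let $Z\subset M$ be a co-oriented coisotropic real-analytic submanifold of codimension~$2$. The system has \emph{geodesic type of degree $d$} along $Z$ if
\begin{enumerate}
\item[(G1)] $I|_Z$ is a submersion;
\item[(G2)] $H$ and $\dd H$ vanish on $Z$, and the Hessian of $H$ is positive definite on the normal bundle;
\item[(G3)] $K$ and its derivatives of order less than $d$ vanish on $Z$.
\end{enumerate}
\end{definition}

By the Darboux--Carath\'eodory theorem, such a system is locally a family of systems with two degrees of freedom. It depends on the parameter $I$ and not on the conjugate variables $\varphi$, and $Z$ corresponds to a family of Lagrangian surfaces $Z_I$. The normal bundle of $Z_I$ is $T^*Z_I$, so the Hessian of $H$ defines a Riemannian metric on $Z_I$.

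Choose canonical coordinates $(q,p)$ with $Z_I=\{p=0\}$ and $q$ isothermal. Then $H=\frac12E^2|p|^2+O(|p|^3)$ with $E=E(q,I)>0$. The Morse lemma with parameters gives functions $P=Ep+O(|p|^2)$ such that
\[
H=\tfrac12|P|^2,\qquad K=K_d(q,I,P)+O(|P|^{d+1}),
\]
where $K_d$ is a form of degree $d$ in $P=(P_1,P_2)$. We call $(E,K_d)$ the \emph{leading part}. Put $E_i=\partial_{q_i}E$ and $R=P_1\partial_{P_2}-P_2\partial_{P_1}$. The lowest-order term of $\{H,K\}=0$ is
\begin{equation}\label{eq:lead}
E\,P\cdot\partial_qK_d+(E_1P_2-E_2P_1)\,RK_d=0.
\end{equation}
It says that $K_d$ is an integral of the geodesic flow.

Write $P=\rho(\cos\theta,\sin\theta)$ and $K=\rho^d\kappa(q,I,\theta,\rho)$. The function $\kappa_0=\kappa|_{\rho=0}$ is defined intrinsically on the unit normal bundle of $Z$. It changes sign under $\theta\mapsto\theta+\pi$.

\begin{definition}
A point $x\in Z$ is a \emph{web point} if, on the circle over $x$, the function $\kappa_0$ has $d$ non-degenerate maxima $\theta_1,\dots,\theta_d$ with values $\beta_1>\dots>\beta_d>0$, and the functions $\beta_i(q,I)$ satisfy $\dd_q\beta_i\ne0$ at $x$.
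\end{definition}

This is an open condition. At a web point, $RK_d$ has $d$ distinct real linear factors, and the only critical points of $\kappa_0$ on the circle are $\theta_i$ and $\theta_i+\pi$. By \eqref{eq:lead},
\begin{equation}\label{eq:ker}
\ker\dd_q\beta_i=\R\,(\cos\theta_i,\sin\theta_i).
\end{equation}
Hence the curves $\beta_i=\mathrm{const}$ form $d$ pairwise transverse foliations of $Z_I$. The \emph{modulus} $\mathsf m(x)$ is the projective class of the unordered set of lines \eqref{eq:ker}. It lies in an orbifold of dimension $d-3$, with cross-ratios as local coordinates.

\begin{remark}\label{rem:coord}
The values of a binary form of degree $d$ at the unit vectors with angles $\theta_1,\dots,\theta_d$ can be prescribed arbitrarily. They all vanish only for multiples of $RK_d$. Therefore $\beta_1,\dots,\beta_d$ are local coordinates on the space of forms modulo rotations. Since $R$ is invertible on forms of odd degree, the lines \eqref{eq:ker} can be moved arbitrarily by changing $K_d$. Thus the vector of cross-ratios is locally a submersive function of $(\beta_1,\dots,\beta_d)$.
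\end{remark}

\begin{example}\label{ex:round}
Let $M=S^2\times S^2\subset\R^3\times\R^3$, with the product symplectic form for which $m(a,b)=a+b$ is the momentum map of the diagonal action of $SO(3)$. Put $H=\frac12|m|^2$, and let $K$ be a form of degree $d$ in $m$.

The formulas $q=(a-b)/|a-b|$ and $p=m\times q$ identify a neighborhood of $Z=\{m=0\}$ with a neighborhood of the zero section in $T^*S^2$. This map is equivariant and preserves the momentum map. Since generic orbits have codimension one, it is symplectic. So the system has geodesic type along $Z$, with the round metric.

The circle over $q_0=(0,0,1)$ is $\{|m|=1,\ m_3=0\}$. By Remark~\ref{rem:coord}, $q_0$ is a web point when $K$ is a suitable small perturbation of $\mathrm{Re}\,(m_1+im_2)^d+m_3|m|^{d-1}$. We fix such a $K$.
\end{example}

\section{A continuous topological invariant}\label{sec:modulus}

\begin{proposition}[Invariance of the modulus]\label{pro:mod}
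If the germs of two systems at web points $x$ and $\tilde x$ of degree $d$ are equivalent, then $\mathsf m(x)=\mathsf m(\tilde x)$. The germ at a web point is not equivalent to the germ at a regular point.
\end{proposition}

\begin{proof}
Step 1. Near the circle over $x$, the function $\kappa$ is a submersion in $(q,\theta)$. So all points near $x$ outside $Z$ are regular, and the level sets there are obtained by fixing $\rho$, $I$ and $\kappa$.

Let $y_\nu\to y$, and let $W$ be a neighborhood of $y$. Denote by $\Lambda_W$ the set of limits of sequences $z_\nu$, where $z_\nu$ lies in the fiber of $\F|_W$ through $y_\nu$. If the germ of $\Lambda_W$ at $y$ is the same for all small $W$, call it the \emph{limit germ} of the sequence. Equivalences preserve limit germs. At a regular point, every limit germ is the germ of the fiber.

Now let $y$ be a web point, and let $L=Z\cap\{I=I(y)\}$ be its local fiber. Suppose that $y_\nu\notin Z$ and $\theta(y_\nu)\to\theta_*$. Clearly $\Lambda_W\subset L$. If $\theta_*$ is not critical for $\kappa_0$, the equation $\kappa=\kappa(y_\nu)$ can be solved for $\theta$ over a fixed neighborhood of $q(y)$. Then the limit germ is $L$.

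If $\theta_*=\theta_i$, write $\kappa=\beta_i(q,I,\rho)-\tau^2$ near $(y,\theta_i)$ by the Morse lemma. Fix a small $\tau_0>0$. For small $W$ and large $\nu$, the fiber through $y_\nu$ does not meet $\{\tau=\pm\tau_0\}$, so $\beta_i\ge\kappa(y_\nu)$ on it. On the other hand, $\beta_i$ can be taken as a coordinate, and the fiber contains a connected piece of fixed size of the parabolic cylinder $\beta_i-\tau^2=\kappa(y_\nu)$. So the limit germ is the half-space
\[
L\cap\{\beta_i\ge\beta_i(y)\}.
\]
The case $\theta_*=\theta_i+\pi$ gives the same half-space, on replacing $\kappa$ by $-\kappa$. This proves the second assertion.

Step 2. Let $\Phi$ be an equivalence. By Step 1, it takes $Z$ to $\tilde Z$, and the fiber $L$ through $x$ to the fiber $\tilde L$ through $\tilde x$. Passing to subsequences along which the angle of $\Phi(y_\nu)$ converges, we see that $\Phi$ matches the $d$ half-space germs at $y\in L$ with those at $\Phi(y)$. It therefore matches their boundaries.

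Fix $i$, and take a box in $L$ in which the hypersurfaces $\{\beta_i=c\}$ are connected. Each is mapped onto an open piece of a level of exactly one $\tilde\beta_j$. The sets of $c$ corresponding to the different $j$ are closed, disjoint and cover an interval. So $j$ does not depend on $c$. After renumbering,
\[
\tilde\beta_i\circ\Phi=f_i\circ\beta_i\quad\text{on $L$ near $x$},\qquad 1\le i\le d.
\]
The $f_i$ are continuous. The same argument for $\Phi^{-1}$ shows that they are strictly monotone.

Step 3 (rigidity of webs). On $L$ and $\tilde L$ write $\beta_3=G(\beta_1,\beta_2)$ and $\tilde\beta_3=\tilde G(\tilde\beta_1,\tilde\beta_2)$. The first partial derivatives of $G$ and $\tilde G$ do not vanish, and
\[
f_3(G(a,b))=\tilde G(f_1(a),f_2(b)).
\]
Let $a_0$ be a point where the monotone function $f_1$ is differentiable. Then, for every $b$,
\[
f_3'(G(a_0,b))=f_1'(a_0)\,\partial_1\tilde G(f_1(a_0),f_2(b))\big/\partial_1G(a_0,b).
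\]
Thus $f_3$ is $C^1$ on an interval. Its derivative vanishes nowhere on this interval, since otherwise it would vanish identically. By the implicit function theorem, $(f_1,f_2)$ is a $C^1$ diffeomorphism near $(a_0,b)$. It matches the $d$ foliations, so it preserves the modulus there. Such points are dense and the modulus is continuous. Hence $\mathsf m(x)=\mathsf m(\tilde x)$.
\end{proof}

\begin{corollary}\label{cor:null}
Let $d>n+3$, and let $\mathcal G$ be any integrable system with $n$ degrees of freedom. Consider all germs at web points of degree $d$ that are equivalent to some germ of $\mathcal G$. Their moduli form a set of measure zero.
\end{corollary}

\begin{proof}
Let $A$ be the set of points at which $\mathcal G$ is equivalent to a germ at a web point. For $z\in A$, an equivalence identifies a neighborhood of $z$ with a small neighborhood of a web point. By Proposition~\ref{pro:mod}, the points of $A$ in this neighborhood correspond to points of $Z$, and their moduli lie in the image of the smooth map $(q,I)\mapsto\mathsf m$. This is a map of $n<d-3$ variables. Countably many such neighborhoods cover $A$.
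\end{proof}

\section{Integrable deformations}\label{sec:def}

Let $\F$ have geodesic type along $Z$. Identify a neighborhood of $Z$ analytically with a neighborhood of the zero section in the normal bundle. The Hessian of $H$ and the co-orientation give polar coordinates $(\rho,\theta)$ in the fibers. We regard
\[
\widehat M=(\text{unit normal bundle})\times(\R,0)
\]
as a manifold, allowing $\rho$ to be negative. Let $\Hi$ be the Hilbert transform along the circles: $\Hi e^{im\theta}=-i\,\mathrm{sgn}(m)\,e^{im\theta}$. For an odd polynomial $\phi$, put
\[
S_\phi=(2H)^{1/2}\,\phi\big(K/(2H)^{d/2}\big).
\]
This is a rational function of $H$ and $K$, so it commutes with $\F$. It is analytic on $\widehat M$, where $S_\phi=\rho\,\phi(\kappa_0)+O(\rho^2)$.

\begin{theorem}[Deformations of geodesic type]\label{thm:def}
Let $\mathcal C\subset Z$ be compact, and let $\phi_1,\dots,\phi_N$ be odd polynomials. On a neighborhood $T$ of $\mathcal C$ there is a real-analytic family $(\omega,\F_t)$, $t\in(\R^N,0)$, of integrable systems of geodesic type of degree $d$ along $Z$, with $\F_0=\F$ and the following properties.
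\begin{enumerate}
\item[(a)] $\F_t=\F\circ\Psi_t$ on $T\setminus Z$, where the $\Psi_t$ are symplectic embeddings. They extend to an analytic family of local diffeomorphisms of $\widehat M$ preserving $\{\rho=0\}$, and $\Psi_0=\mathrm{id}$.
\item[(b)] $\partial_{t_a}\F_t|_{t=0}=\{\Hi S_{\phi_a},\F\}$ for $1\le a\le N$.
\item[(c)] Suppose that $M$ is closed and $\mathcal C=Z$. Then there is a real-analytic family of integrable systems on $M$, starting at $(\omega,\F)$, whose member with parameter $t$ is isomorphic to the result of gluing $(T,\omega,\F_t)$ to $(M\setminus Z,\omega,\F)$ by $\Psi_t$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:def}. Its main point is that $\F_t$ is analytic across $Z$, although $\Psi_t$ need not extend to $Z$ even continuously.

Denote by $\dot\beta[\phi]$ the first variation of $(\beta_1,\dots,\beta_d)$ in the direction corresponding to $\phi$. We regard it as a function of $q$, with $I$ and $\varphi$ fixed. Let $e_1,\dots,e_d$ be the standard basis of $\R^d$.

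\begin{lemma}\label{lem:wave}
Let $x$ be a web point, $s\ge0$ and $1\le i\le d$. There is an odd polynomial $\phi$ such that $\dot\beta[\phi]$ has the same $s$-jet at $x$ as $(\beta_i-\beta_i(x))^se_i$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:def}(b), the variation of $\kappa$ is its derivative along the Hamiltonian vector field of $\Hi S_\phi$. The variation of $\beta_j$ is the value of this derivative at $\rho=0$, $\theta=\theta_j$.

Put $\sigma=\Hi(\phi(\kappa_0))$. On $\{\rho=0\}$, the $\rho$- and $I$-components of the field vanish, and its $q$-component is
\[
E\,\partial_P(\rho\sigma)=E\sigma\,(\cos\theta,\sin\theta)+E\,\partial_\theta\sigma\,(-\sin\theta,\cos\theta).
\]
At $\theta_j$ we have $\partial_\theta\kappa_0=0$ and $\partial_q\kappa_0=\partial_q\beta_j$. By \eqref{eq:ker}, it follows that $\dot\beta_j=\gamma_j\,\partial_\theta\sigma(\theta_j)$, where the function $\gamma_j$ does not vanish and does not depend on $\phi$. On functions with only odd Fourier modes, $\Hi$ is the convolution with $\mathrm{p.v.}\,(2\pi\sin\theta)^{-1}$. Hence
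\begin{equation}\label{eq:var}
\dot\beta_j[\phi]=\int_0^{2\pi}\phi'(\kappa_0)\,w_j\,\dd\theta,\qquad
w_j=\frac{\gamma_j\,\partial_\theta\kappa_0}{2\pi\sin(\theta_j-\theta)}.
\end{equation}
The weight $w_j$ is smooth and $\pi$-periodic in $\theta$. It is non-zero at $\theta_i$ exactly when $j=i$.

The $s$-jets given by \eqref{eq:var} for odd polynomials form a linear subspace of a finite-dimensional space, and this subspace is closed. By polynomial approximation, it suffices to obtain the required jet as a limit, using smooth odd $\phi$.

Put $b=\beta_i(x)$. Choose $\chi\in C_c^\infty(\R)$ with $c=\int\chi^{(s)}(-\tau^2)\,\dd\tau\ne0$, and take $\phi'(\xi)=\chi((|\xi|-b)/\varepsilon)$. The only critical points on the level $|\kappa_0|=b$ over $x$ are $\theta_i$ and $\theta_i+\pi$, and they contribute equally. Near the other points of this level, we use $\kappa_0$ as the variable of integration and get a contribution $O(\varepsilon)$ in $C^s$. Writing $\kappa_0=\beta_i(q)-\tau^2$ near $\theta_i$, we obtain
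\[
\dot\beta_j[\phi]=\int\chi\Big(\frac{\beta_i(q)-b-\tau^2}{\varepsilon}\Big)\,\tilde w_j(q,\tau)\,\dd\tau+O(\varepsilon),
\]
where $\tilde w_j(x,0)\ne0$ exactly when $j=i$. Differentiate in $q$, rescale $\tau$ by $\sqrt\varepsilon$, and let $\varepsilon\to0$. Then $\varepsilon^{s-1/2}\partial_q^\alpha\dot\beta_j[\phi](x)$ tends to $0$ for $|\alpha|<s$, and to $c\,\tilde w_j(x,0)(\partial_q\beta_i)^\alpha$ for $|\alpha|=s$. This is the required jet, up to a non-zero factor.
\end{proof}

\begin{corollary}[Instability of web points]\label{cor:unst}
Let $x$ be a web point of degree $d>n+3$. Then the system is not structurally stable at any compact set $\mathcal C$ with $x\in\mathcal C\subset Z$. If $M$ and $Z$ are closed manifolds, it is not structurally stable at $M$ either.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:def} to the $d$ polynomials given by Lemma~\ref{lem:wave} with $s=0$. For small $t$, the point $x$ is a web point of $\F_t$. The map $t\mapsto(\beta_1^t(x),\dots,\beta_d^t(x))$ is a local diffeomorphism. By Remark~\ref{rem:coord}, the cross-ratios at $x$ depend submersively on $t$. Now apply Corollary~\ref{cor:null} with $\mathcal G=\F$. For almost every small $t$, the germ of $\F_t$ at $x$ is equivalent to no germ of $\F$. This gives the first assertion, and Theorem~\ref{thm:def}(c) gives the second.
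\end{proof}

\section{Persistence under integrable perturbations}\label{sec:pers}

In this section $n=2$. The singularity of Example~\ref{ex:round} does not persist: one can add a small linear function of $m$ to $K$. We now single out leading parts to which no such lower-order terms can be added.

Consider unknown functions $E,B,V$ of $q$ and an unknown polynomial $K=K_0+\dots+K_d$ in $P$. Here $K_j$ is a form of degree $j$ with coefficients depending on $q$. The equation
\begin{equation}\label{eq:E}
\mathcal E:=E\,(P\cdot\partial_qK-\partial_qV\cdot\partial_PK)+(B+E_1P_2-E_2P_1)\,RK=0
\end{equation}
says that $K$ is an integral of the motion with magnetic field $B$ and potential $V$. Its part of degree $d+1$ is \eqref{eq:lead}. Let $\overline{K_j}$ be the mean value of $K_j$ on the unit circle. Let $\mathbf u$ be the finite list
\[
B,\qquad \partial_{q_i}V,\qquad \partial_{q_i}\overline{K_j},\qquad \text{the coefficients of }RK_j\qquad(j<d).
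\]
These quantities vanish identically exactly when the lower-order terms are trivial, that is, when $B=0$, $V$ is constant and $K-K_d$ is a polynomial in $|P|^2$ with constant coefficients.

Let $\mathcal R'$ be the ring of differential polynomials over $\CC$ in all the unknowns, with derivations $\partial_{q_1},\partial_{q_2}$. Let $\mathcal R\subset\mathcal R'$ be the subring involving only $E$ and $K_d$. Let $\mathfrak e\subset\mathcal R'$ be the differential ideal generated by the coefficients of $\mathcal E$. Put
\[
\mathfrak a=\{\Pi\in\mathcal R\mid \Pi u\in\sqrt{\mathfrak e}\ \text{ for all }u\in\mathbf u\}.
\]
By the Ritt--Raudenbush theorem \cite{Ko}, $\sqrt{\mathfrak e}$ is a finite intersection of prime differential ideals $\mathfrak P$. Call such a prime \emph{non-trivial} if it does not contain all of $\mathbf u$. Then
\begin{equation}\label{eq:a}
\mathfrak a=\bigcap_{\mathfrak P\ \text{non-trivial}}(\mathfrak P\cap\mathcal R).
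\end{equation}
In particular, $\mathfrak a$ is a differential ideal.

\begin{definition}
A leading part $(E,K_d)$ is \emph{inextensible} at a point if some $\Pi\in\mathfrak a$, evaluated on $(E,K_d)$, is non-zero at this point.
\end{definition}

\begin{remark}\label{rem:prop}
Under a change of isothermal coordinates fixing the point, $E$ is multiplied by a function, $P$ undergoes an orthogonal transformation depending on $q$, and $B$ changes at most by a sign. The induced action on jets is a ring automorphism of $\mathcal R'$. It preserves $\mathcal R$, $\mathfrak e$ and the linear span of $\mathbf u$. So inextensibility does not depend on the chart.

If the analytic function $\Pi(E,K_d)$ is non-zero at one point of a connected chart, then at each point of the chart one of its derivatives is non-zero. These derivatives also come from $\mathfrak a$. Thus, on a connected surface, an analytic leading part that is inextensible at one point is inextensible at all points.
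\end{remark}

\begin{theorem}[Persistence of a Lagrangian surface of equilibria]\label{thm:pers}
Let $(\omega,H,K)$ have geodesic type of degree $d$ along $Z$, with leading part inextensible at $x\in Z$. There is an integer $k$ such that every neighborhood $U$ of $x$ contains a neighborhood $U'$ with the following property.

Let $(\tilde\omega,\tilde H,\tilde K)$ be a $C^\infty$ integrable system sufficiently $C^k$-close to $(\omega,H,K)$ on $U$. Then the critical points of $\tilde H$ in $U'$ form a Lagrangian surface $\tilde Z$ close to $Z$. There are a constant $h$ and a polynomial $f$ of degree less than $d/2$ such that $\tilde H-h$ and $\tilde K-f(\tilde H)$ satisfy \textup{(G2)} and \textup{(G3)} along $\tilde Z$. Their leading part is $C^1$-close to the original one.
\end{theorem}

\begin{theorem}[Dimension of the set of extensible jets]\label{thm:few}
There is a constant $c=c(d)$ with the following property. Consider the leading parts that are not inextensible at the origin and for which $|P|^2RK_d(0,P)$ has no multiple linear factor over $\CC$. For every $r$, their $r$-jets at the origin lie in an algebraic variety of dimension at most $(d+1)r+c$.
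\end{theorem}

These theorems are proved in Appendices~\ref{app:pers} and~\ref{app:few}. The deformations of Section~\ref{sec:def} produce more jets than Theorem~\ref{thm:few} allows, and this gives our example.

\begin{proposition}[An inextensible sphere]\label{pro:ex}
For every odd $d\ge3$ there is an integrable system on $S^2\times S^2$ of geodesic type of degree $d$ along a Lagrangian sphere, which has a web point and whose leading part is inextensible everywhere.
\end{proposition}

\begin{proof}
Step 1. Start from Example~\ref{ex:round} and fix a large $r$. Apply Theorem~\ref{thm:def}, with $\mathcal C=Z$, to the polynomials $\phi_{i,s}$ given by Lemma~\ref{lem:wave} at $q_0$, for $1\le i\le d$ and $d-1\le s\le r$. There are $N=d(r-d+2)$ of them.

Near $q_0$, the image of $(\beta_1^t,\dots,\beta_d^t)$ is a surface in $\R^d$. It is a graph $(\beta_3,\dots,\beta_d)=G_t(\beta_1,\beta_2)$. Put $b_i=\beta_i(q_0)$. Let $q_t$ be the point near $q_0$ where $(\beta_1^t,\beta_2^t)=(b_1,b_2)$, and let $j^rG_t$ be the $r$-jet of $G_t$ at $(b_1,b_2)$.

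The variation of $G_t$ is $\dot\beta$ modulo the tangent plane of the surface. For $\phi_{i,s}$, its lowest-order term is $(\dd\beta_i)^s\otimes\bar e_i$, where $\bar e_i$ is the class of $e_i$. The covectors $\dd\beta_j$ are pairwise independent and $d\ge3$, so $\bar e_i\ne0$. For the same reason, the $d$ powers $(\dd\beta_i)^s$ are linearly independent when $s\ge d-1$. Therefore $t\mapsto j^rG_t$ has rank $N$ at $t=0$.

Step 2. Let $z$ be a complex polynomial of degree at most $r$, with $z(0)=0$ and $z'(0)\ne0$. The metric of $\F_t$ is analytic. So it has a complex isothermal coordinate centered at $q_t$ that equals $z(\beta_1^t-b_1)$ on the analytic arc $\{\beta_2^t=b_2\}$.

The $r$-jet of the leading part in this coordinate determines the $r$-jets of the $\beta_i^t$. Hence it determines the pair $(j^rG_t,z)$, and this dependence is semialgebraic. As $t$ and $z$ vary, these pairs fill a manifold of dimension
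\[
N+2r=(d+2)r-d(d-2).
\]
For large $r$ this exceeds $(d+1)r+c$. Semialgebraic maps do not increase dimension, and $|P|^2RK_d$ has no multiple factor at a web point. So Theorem~\ref{thm:few} shows that the leading part of $\F_t$ is inextensible at $q_t$ for some arbitrarily small $t$.

By Remark~\ref{rem:prop}, it is inextensible on the whole sphere. Theorem~\ref{thm:def}(c) extends this system to $S^2\times S^2$.
\end{proof}

\section{Local, semi-global and global non-density}

\begin{theorem}[Structural stability is not dense]\label{thm:main}
For every $n\ge2$ there exist a real-analytic integrable system $(M^{2n},\omega^0,\F^0)$ with proper $\F^0$, a singular fiber $L^0$, a point $x^0\in L^0$ and an integer $k$ with the following properties.
\begin{enumerate}
\item[(a)] Let $U$ be any neighborhood of $x^0$. Every real-analytic integrable system on $U$ sufficiently $C^k$-close to $(\omega^0,\F^0)$ has a singular point at which it is not structurally stable.
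\item[(b)] Let $U$ be any neighborhood of $L^0$. Every real-analytic integrable system on $U$ sufficiently $C^k$-close to $(\omega^0,\F^0)$ has a compact singular fiber at which it is not structurally stable.
\item[(c)] If $n=2$, then $M=S^2\times S^2$. No real-analytic integrable system on $M$ sufficiently $C^k$-close to $(\omega^0,\F^0)$ is globally structurally stable. Every $C^\infty$ integrable system sufficiently $C^k$-close to $(\omega^0,\F^0)$ has a Lagrangian sphere of singular points of rank $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an odd $d>n+3$, and take the system $(H^0,K^0)$ of Proposition~\ref{pro:ex}, with its sphere $Z^0$. Put
\[
M=S^2\times S^2\times T^*T^{n-2},\qquad \F^0=(H^0,K^0,I),\qquad L^0=Z^0\times\{I=0\},
\]
where $I$ denotes the momenta on $T^*T^{n-2}$. Let $x^0\in L^0$ be a web point.

Let $(\tilde\omega,\tilde H,\tilde K,\tilde I)$ be close to this system near a point of $L^0$. In Darboux--Carath\'eodory coordinates for $\tilde I$, it becomes a family of systems with two degrees of freedom, each close to $(H^0,K^0)$. Apply Theorem~\ref{thm:pers} to each member. By compactness of $Z^0$, one value of $k$ serves for all points.

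The resulting Lagrangian surfaces form a coisotropic submanifold $\tilde Z$ of codimension $2$. It is the set where $\dd\tilde H$ lies in the span of the $\dd\tilde I_j$. We also obtain constants $h(\tilde I)$ and polynomials $f_{\tilde I}$. They are uniquely determined by the Taylor expansions of $\tilde H$ and $\tilde K$ along $\tilde Z$. So these objects agree on overlaps of charts, and they are analytic if the system is.

It follows that
\[
\big(\tilde H-h(\tilde I),\ \tilde K-f_{\tilde I}(\tilde H),\ \tilde I\big)
\]
has geodesic type along $\tilde Z$, with a web point near $x^0$. This map differs from $\tilde\F$ by a diffeomorphism of the target, which does not affect the foliation or its stability. For $n=2$ the diffeomorphism is a polynomial automorphism of $\R^2$.

In case (b), $\tilde Z\cap\{\tilde I=0\}$ is a compact fiber containing a web point. In case (c), $\tilde Z$ is a Lagrangian sphere on which $\dd\tilde\F=0$, and this conclusion does not use analyticity of the perturbed system. All the instability assertions now follow from Corollary~\ref{cor:unst}.
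\end{proof}

\begin{corollary}[Action variables do not determine the topology]\label{cor:actions}
Every real-analytic system in the open set of Theorem~\ref{thm:main}(c) has arbitrarily small real-analytic integrable perturbations that are not equivalent to it, but have the same bifurcation complex (space of fibers) with the same action variables.
\end{corollary}

\begin{proof}
The perturbations used in Corollary~\ref{cor:unst} are obtained by regluing the single fiber $\tilde Z$. By Theorem~\ref{thm:def}(c), the complements of this fiber in the two systems are related by a symplectomorphism preserving the momentum map. It matches the punctured neighborhoods of the fiber. So it induces a homeomorphism of the spaces of fibers, which preserves the actions.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:def}}\label{app:def}

Step 1. Let $y$ be local coordinates on $Z$, and let $P$ be orthonormal coordinates in the normal planes. Let $S=\rho s$, with $s$ analytic on $\widehat M$. Then $\partial_PS$ is analytic on $\widehat M$, and $\partial_yS$ is divisible by $\rho$. Since $Z$ is coisotropic, $\{P_1,P_2\}$ is divisible by $\rho$ as well.

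Hence $\{S,y\}$ is analytic and $\{S,P\}$ is divisible by $\rho$. So the vector field $\{S,\cdot\}$ is analytic on $\widehat M$ and tangent to $\{\rho=0\}$. For the same reasons,
\[
\{\rho s_1,\rho s_2\}=\rho\,Q(j^1s_1,j^1s_2),\qquad j^1s=(s,\dd s),
\]
where $Q$ is bilinear with analytic coefficients.

Step 2. We solve the Cauchy problem
\begin{equation}\label{eq:lax}
\partial_\tau S_\tau=\{\Hi S_\tau,S_\tau\},\qquad S_0=\sum_{a=1}^N t_aS_{\phi_a}.
\end{equation}
For $v=j^1(S_\tau/\rho)$ it takes the form $\partial_\tau v=\mathcal Q(v)$, where $\mathcal Q(v)=j^1\big(Q(\Hi v,v)\big)$. Conversely, for a solution of the latter equation, the second component of $v$ remains the differential of the first.

Choose a rotation-invariant Hermitian metric on a complexification of $\widehat M$. Let $W_\sigma$ be the $\sigma$-neighborhood of the union of the circles over $\mathcal C$. For holomorphic functions and tensors on $W_\sigma$, put
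\[
\|v\|_\sigma=\sum_m\sup_{W_\sigma}|v_m|,
\]
where the $v_m$ are the Fourier components under rotations. For small $\sigma$, the initial value and the coefficients of $Q$ have finite norm. Products are bounded in these norms, and $\Hi$ has norm at most $1$. By Cauchy's estimate,
\[
\|\mathcal Q(v)-\mathcal Q(v')\|_{\sigma'}\le
\frac{c\,(\|v\|_\sigma+\|v'\|_\sigma)}{\sigma-\sigma'}\,\|v-v'\|_\sigma\qquad(\sigma'<\sigma).
\]
Under this estimate, the abstract Cauchy--Kovalevskaya theorem \cite{Nir,Nis} gives a unique solution for small $|\tau|$ on a smaller $W_\sigma$. Since $\mathcal Q$ is polynomial, the solution is holomorphic in $\tau$ and $t$. Since $\mathcal Q$ is quadratic, rescaling shows that for small $t$ the solution exists for $|\tau|<2$, with $S_\tau=S_0+O(|t|^2)$. By uniqueness, it is real for real $(\tau,t)$ and is invariant under the involution $\iota\colon(\rho,\theta)\mapsto(-\rho,\theta+\pi)$.

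Let $\Psi^\tau$ be the inverse of the flow of the time-dependent field $-\{\Hi S_\tau,\cdot\}$. It is symplectic for $\rho\ne0$ and commutes with $\iota$. For any $g$, the function $g_\tau=g\circ\Psi^\tau$ is the unique solution of $\partial_\tau g_\tau=\{\Hi S_\tau,g_\tau\}$ with $g_0=g$. In particular, $S_\tau=S_0\circ\Psi^\tau$. Consequently, the components of $\F^\tau=\F\circ\Psi^\tau$ commute with each other and with $S_\tau$.

Step 3. We show that $\F^\tau$ descends to an analytic map on $M$. Put $P_\pm=\rho e^{\pm i\theta}$. An $\iota$-invariant analytic function on $\widehat M$ has a Taylor--Fourier expansion
\[
\sum c_{jl}(y)\,P_+^{\,j}P_-^{\,l},\qquad j,l\in\mathbb Z,\quad j+l\ge0.
\]
Let $\mathcal B^+$ be the ring of functions for which only $j\ge0$ occurs, and $\mathcal B^-$ the ring of those for which only $l\ge0$ occurs. We have $|c_{jl}|\le c^{\,j+l+1}$ on a complex neighborhood in $y$ and in the parameters. So the functions in $\mathcal B^+\cap\mathcal B^-$ are analytic on $M$, jointly with the parameters.

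Write $S_\tau=S^++S^-$, where $S^+$ is the sum of the positive Fourier modes and half of the zero mode. Then $S^\pm\in\mathcal B^\pm$. As $S^\pm$ vanishes at $\rho=0$, its first derivatives in $y$, $P_+$ and $P_-$ also lie in $\mathcal B^\pm$. Since $\{S_\tau,\F^\tau\}=0$ and $\Hi S_\tau=-i(S^+-S^-)$, we get
\begin{equation}\label{eq:two}
\partial_\tau\F^\tau=-2i\{S^+,\F^\tau\}=2i\{S^-,\F^\tau\}.
\end{equation}
Suppose that the Taylor coefficients of $\F^\tau$ at $\tau=0$ are analytic on $M$ up to order $\nu$. This holds for $\nu=0$. By the first expression in \eqref{eq:two}, the next coefficient lies in $\mathcal B^+$. By the second, it lies in $\mathcal B^-$. Induction and analyticity in $\tau$ show that the components of $\F^\tau$ lie in $\mathcal B^+\cap\mathcal B^-$.

Let $\F_t$ and $\Psi_t$ be the values at $\tau=1$. The map $\Psi_t$ preserves orders of vanishing along $\{\rho=0\}$, so $\F_t$ has geodesic type for small $t$. This proves (a). Assertion (b) follows from $S_\tau=S_0+O(|t|^2)$.

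Step 4. For (c), take $T$ to be a thin tube around $Z$. The map $\Psi_t$ takes $T\setminus Z$ onto a punctured neighborhood of $Z$, and $\Psi_t(z)$ tends to $Z$ exactly when $z$ does. So
\[
M_t=T\cup_{\Psi_t}(M\setminus Z)
\]
is a closed analytic symplectic manifold carrying an integrable system, and $M_0=M$. The $M_t$ are the fibers of a proper analytic submersion onto a ball in $\R^N$. Its total space has an analytic Riemannian metric, by the embedding theorem \cite{Gr}. Horizontal lifts of the radii of the ball trivialize the family analytically. \qed

\section{Proof of Theorem \ref{thm:pers}}\label{app:pers}

Step 1. Choose $\Pi\in\mathfrak a$ that does not vanish on the leading part over a small closed disk $D$ centered at $q(x)=0$. There is an integer $\mu$ such that, for every $u\in\mathbf u$,
\begin{equation}\label{eq:null}
(\Pi u)^\mu=\sum A_{\alpha,j}\,\partial_q^\alpha\mathcal E_j .
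\end{equation}
Here the sum is finite, $A_{\alpha,j}\in\mathcal R'$, and the $\mathcal E_j$ are the coefficients of $\mathcal E$. Let $s\ge1$ bound the order of all derivatives of the unknowns in these identities. Choose $l>s$ so large that
\begin{equation}\label{eq:l}
\Big(w+\frac1\mu\Big)\Big(1-\frac sl\Big)\ge w+\frac1{2\mu}\qquad\text{for }1\le w\le d.
\end{equation}
We write $\|\cdot\|_j$ for the $C^j(D)$-norm. The constants $c$ below do not depend on the perturbation.

Step 2. We normalize the perturbed system. By Moser's proof of the Darboux theorem, we may assume that $\tilde\omega=\omega$. The equation $\partial_p\tilde H=0$ defines a graph $\tilde Z=\{p=A(q)\}$. The $p$-Hessian of $\tilde H$ along this graph defines a metric close to the original one. Pass to isothermal coordinates for this metric, close to the original coordinates, and denote the new conformal factor again by $E$. The Morse lemma with parameters gives $P=E\,(p-A)+O(|p-A|^2)$ such that
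\[
\tilde H=V(q)+\tfrac12|P|^2,\qquad \tilde K=K_0+\dots+K_d+O(|P|^{d+1}).
\]
Put $B=E^2\{p_1-A_1,p_2-A_2\}$. Then $\{q_1,q_2\}=0$ and
\begin{equation}\label{eq:br}
\begin{aligned}
\{P_a,q_i\}&=E\delta_{ai}+O(|P|),\\
\{P_1,P_2\}&=B\,(1+O(|P|))+E_1P_2-E_2P_1+O(|P|^2).
\end{aligned}
\end{equation}
Subtract a constant from $\tilde H$, and then a polynomial in $\tilde H$ of degree less than $d/2$ from $\tilde K$, so that
\begin{equation}\label{eq:norm}
V(0)=0,\qquad \overline{K_j}(0)=0\quad(j<d).
\end{equation}

These operations lose a bounded number of derivatives. So, for large $k$ and a $C^k$-small perturbation, the pair $(E,K_d)$ is $C^l$-close to the original leading part. In particular, $|\Pi|$ is bounded below on $D$. The functions $B$, $V$ and $K_j$ ($j<d$) are $C^l$-small. The remainders, with their $q$-derivatives up to order $l$, are uniformly bounded.

Step 3. Let $v$ range over $B$, $V$ and the coefficients of the $K_j$ with $j<d$. Assign to them the weights $w(v)=1$, $2$ and $d-j$, respectively, and put
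\[
\delta=\max_v\|v\|_s^{1/w(v)}.
\]
This number is small, and we claim that it is zero. Suppose that $\delta>0$. Put $v^*=\delta^{-w(v)}v$, so that $\|v^*\|_s\le1$. A star on any expression will mean that each $v$ is replaced by $v^*$, with $E$ and $K_d$ unchanged. We have
\[
0=\{\tilde H,\tilde K\}=\sum_{a,i}\big(P_a\,\partial_{q_i}\tilde K-\partial_{q_i}V\,\partial_{P_a}\tilde K\big)\{P_a,q_i\}+\{P_1,P_2\}\,R\tilde K .
\]
Replace $P$ by $\delta P$ and divide by $\delta^{d+1}$. By \eqref{eq:br}, the result is $\mathcal E^*+O(\delta)=0$. More precisely, $\|\mathcal E_j^*\|_{s-1}\le c\delta$ for every $j$.

Now evaluate \eqref{eq:null} on the starred functions. The $A^*_{\alpha,j}$ are bounded and $\Pi^*=\Pi$. Hence $\|u^*\|_0\le c\delta^{1/\mu}$ for all $u\in\mathbf u$. Integrating from the center of $D$ and using \eqref{eq:norm}, we get the same bound for $V^*$ and the mean values of the $K_j^*$. A form $K_j$ is determined linearly by $RK_j$ and $\overline{K_j}$. Therefore
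\[
\|v\|_0\le c\,\delta^{\,w(v)+1/\mu}\qquad\text{for every }v.
\]

Step 4. The interpolation inequality on $D$, together with \eqref{eq:l}, gives
\[
\|v\|_s\le c\,\|v\|_0^{1-s/l}\,\|v\|_l^{s/l}\le c\,\delta^{\,w(v)+1/(2\mu)}.
\]
For a $v$ realizing the maximum in the definition of $\delta$, this reads $1\le c\,\delta^{1/(2\mu)}$. That is impossible for a small perturbation.

So $\delta=0$. In other words, $B$, $V$ and all $K_j$ with $j<d$ vanish on $D$. The equality $B=0$ says that $\tilde Z$ is Lagrangian. The other equalities give (G2) and (G3), and show that $\tilde Z$ is the critical set of $\tilde H$. \qed

\section{Proof of Theorem \ref{thm:few}}\label{app:few}

Step 1. By \eqref{eq:a}, the infinite jet of a leading part as in the theorem is a zero of $\mathfrak P\cap\mathcal R$, for one of finitely many non-trivial primes $\mathfrak P$. Fix such a prime. Let $\mathbb L$ be the field of fractions of $\mathcal R'/\mathfrak P$, and let $\overline{\mathbb L}$ be its algebraic closure.

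The classes of the unknowns solve \eqref{eq:E} in the differential field $\mathbb L$, and some $u\in\mathbf u$ is non-zero in $\mathbb L$. The element $E$ and the discriminant of $|P|^2RK_d$ are non-zero in $\mathbb L$, because they are non-zero on our jet.

Let $t_r$ be the transcendence degree over $\CC$ of the subfield generated by the derivatives of $E$ and $K_d$ of order at most $r$. The $r$-jets of the zeros of $\mathfrak P\cap\mathcal R$ lie in a variety of dimension $t_r$. So it suffices to prove that $t_r-t_{r-1}\le d+1$ for large $r$.

Step 2. We claim that $RK$ vanishes identically on at most $d-1$ lines through the origin of $\overline{\mathbb L}{}^2$. Suppose that it vanishes on $d$ lines. Then $RK_j=0$ for all $j<d$, since $RK_j$ is a form of degree $j$. Hence
\[
K=K_d+\sum_{2j<d}a_j|P|^{2j}.
\]

The part of \eqref{eq:E} of degree $d$ is
\[
E\,(P\cdot\partial_qa_{(d-1)/2})\,|P|^{d-1}+B\,RK_d=0.
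\]
As $|P|^2$ does not divide $RK_d$, we get $B=0$. The part of degree $d-1$ gives $\partial_qV\cdot\partial_PK_d=0$. If $\partial_qV\ne0$, then $K_d$ is a multiple of the $d$-th power of a linear form, and $RK_d$ has a multiple factor. So $\partial_qV=0$. The remaining terms of \eqref{eq:E} give $\partial_qa_j=0$ for all $j$. Thus all of $\mathbf u$ vanishes in $\mathbb L$, a contradiction.

Step 3. Linearize \eqref{eq:E}, counting the variation of $B$ as a term of first order. The principal symbol at a covector $\zeta$ is
\begin{equation}\label{eq:symb}
(\dot E,\dot B,\dot V,\dot K)\ \mapsto\
E\,(\zeta\cdot P)\,\dot K-E\,\dot V\,\zeta\cdot\partial_PK+\big(\dot B+\dot E\,(\zeta_1P_2-\zeta_2P_1)\big)RK .
\end{equation}
Put $\zeta^\perp=(-\zeta_2,\zeta_1)$ and $|\zeta|^2=\zeta_1^2+\zeta_2^2$. On the line $P=\lambda\zeta^\perp$ we have $RK=-\lambda\,\zeta\cdot\partial_PK$. So the right-hand side of \eqref{eq:symb} restricts to
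\[
-(\zeta\cdot\partial_PK)\,\big(E\dot V+\lambda\dot B+\lambda^2|\zeta|^2\dot E\big).
\]
Suppose that $|\zeta|^2\ne0$ and that $RK$ does not vanish identically on this line. Then an element of the kernel has $\dot V=\dot B=\dot E=0$, and hence $\dot K=0$. By Step 2, the symbol is therefore injective outside a union $\Gamma$ of at most $d+1$ lines in the $\zeta$-plane.

For equation \eqref{eq:lead} alone, the symbol
\begin{equation}\label{eq:symb0}
(\dot E,\dot K_d)\ \mapsto\ E\,(\zeta\cdot P)\,\dot K_d+\dot E\,(\zeta_1P_2-\zeta_2P_1)\,RK_d
\end{equation}
is a square matrix of size $d+2$. The cokernel of multiplication by $\zeta\cdot P$ is given by evaluation at $\zeta^\perp$. Hence the determinant is $E^{d+1}|\zeta|^2RK_d(\zeta^\perp)$, up to a non-zero constant. It has no multiple factor.

Step 4. We compare the two symbols by means of K\"ahler differentials, following Johnson \cite{Jo}. Let $\mathcal D=\mathbb L[\partial_{q_1},\partial_{q_2}]$ be the ring of differential operators, filtered by order. Then $\mathrm{gr}\,\mathcal D=\mathbb L[\zeta_1,\zeta_2]$.

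We use two standard facts about finitely generated modules over such a filtered ring \cite[Appendix~D]{HTT}. The support $\mathrm{Char}$ of the associated graded module does not depend on the choice of a good filtration. The characteristic variety of a submodule is contained in that of the module.

The space $\mathcal M=\Omega_{\mathbb L/\CC}$ is a $\mathcal D$-module, with $\partial(a\,\dd b)=(\partial a)\,\dd b+a\,\dd(\partial b)$. It is generated by the differentials of the unknowns, and these satisfy the linearization of \eqref{eq:E}. Give $\dd B$ degree $1$ and the other generators degree $0$. Then $\mathrm{gr}\,\mathcal M$ is a quotient of the cokernel of the transpose of \eqref{eq:symb}. By Step 3, $\mathrm{Char}\,\mathcal M\subset\Gamma$.

Let $\mathcal N\subset\mathcal M$ be the submodule generated by the differentials of $E$ and of the coefficients of $K_d$. Give it its own good filtration $\mathcal N_r$, with these generators in degree $0$. In characteristic zero, elements of a field are algebraically independent exactly when their differentials are linearly independent. So $\dim_{\mathbb L}\mathcal N_r=t_r$.

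The module $\mathrm{gr}\,\mathcal N$ is a quotient of the cokernel of the transpose of \eqref{eq:symb0}. Over $\overline{\mathbb L}$, this cokernel defines a sheaf on the projective line with length one at each of $d+2$ points. But
\[
\mathrm{Char}\,\mathcal N\subset\mathrm{Char}\,\mathcal M\subset\Gamma,
\]
so the quotient sheaf defined by $\mathrm{gr}\,\mathcal N$ has total length at most $d+1$. For large $r$ this length equals $\dim\mathrm{gr}_r\mathcal N=t_r-t_{r-1}$. Hence $t_r-t_{r-1}\le d+1$, as required. \qed

\end{document}
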